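\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\alg}[1]{\overline{#1}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dist}{\operatorname{dist}}

\title[Divergence of Newton's Method]{On the Density of Places of Divergence \\
for Newton's Method over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faber and Voloch conjectured that Newton iteration for a polynomial over a number field converges $v$-adically only for a set of places $v$ of density zero. We prove this, for every starting point with infinite orbit, when the polynomial has degree $d \geq 3$, has no repeated root, and has two roots that are closer to each other than to the remaining roots at some place of residue characteristic greater than $d$. Almost all polynomials of each degree $d\geq 3$ have these properties. The main step is an unconditional irreducibility theorem for iterated preimages under the Newton map.
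\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $f \in K[t]$ have degree $d \geq 2$. Newton's method attaches to $f$ the rational map
\[
N(t) = t - \frac{f(t)}{f'(t)},
\]
and to a starting point $x_0 \in K$ the sequence defined by $x_{n+1} = N(x_n)$. Suppose that this sequence is not eventually periodic. Its terms lie in $K$, so one may ask at each place $v$ of $K$ whether it converges in $\PP^1(K_v)$.

Faber and Voloch \cite[Thm.~1.1]{FV} determined which roots of $f$ occur as the limit for infinitely many places. They also proved that the sequence diverges for infinitely many places, a fact that follows as well from \cite{SV}. They conjectured that the places of convergence have natural density zero, and they showed that there are only finitely many such places when $f$ has at most two distinct roots. Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and Tucker \cite[Thm.~4.6]{BGHKST} then proved that the places of divergence have positive lower density; see also \cite{FT}. Benedetto, Faber, Hutz, Juul and Yasufuku \cite{BFHJY} proved the conjecture for $t^3 - t$ over number fields that have unramified primes above $2$ and $3$. Up to a change of coordinate, this is the only polynomial with more than two distinct roots for which we know of a proof. Here we prove the conjecture for almost all polynomials of every degree.

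For each place $v$, let $\CC_v$ be the completion of an algebraic closure of $K_v$, and fix an embedding $\alg{K} \hookrightarrow \CC_v$. Congruences modulo $v$ in $\PP^1(\alg K)$ refer to this embedding. Suppose that $d \geq 3$ and that $f$ has no repeated root. We call a finite place $v$ a \textbf{twin place} for $f$ if its residue characteristic exceeds $d$ and the roots of $f$ can be numbered so that
\[
|\alpha_1 - \alpha_2|_v < |\alpha_1 - \alpha_i|_v \qquad (3 \leq i \leq d).
\]
(The word ``twin'' for such a pair of roots is taken from \cite{DDMM}.)

\begin{thm}[Main Theorem]
\label{Thm: Main}
Let $f \in K[t]$ have degree $d \geq 3$ and no repeated root, and suppose that $f$ has a twin place. Let $x_0 \in K$ be any point whose Newton sequence $(x_n)$ is not eventually periodic.
\begin{enumerate}
\item\label{Main: Divergence} The places $v$ for which $(x_n)$ diverges in $\PP^1(K_v)$ have natural density one. In particular, the conjecture of Faber and Voloch holds for $f$.
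\item\label{Main: Period} For each $q \geq 1$, the places $v$ for which the eventual period of $(x_n \bmod v)$ is at most $q$ have natural density zero.
\item\label{Main: Divisors} For each $\gamma \in \PP^1(\alg K)$, the places $v$ such that $x_n \equiv \gamma \pmod v$ for some $n$ with $x_n \neq \gamma$ have natural density zero.
\end{enumerate}
\end{thm}

The set of places of convergence is nevertheless infinite, by \cite[Cor.~1.2]{FV}. The hypothesis on $f$ is easy to check and is usually satisfied.

\begin{cor}
\label{Cor: Main}
Let $d \geq 3$, and let $\OO_K$ be the ring of integers of $K$.
\begin{enumerate}
\item The Main Theorem applies to every monic $f \in \OO_K[t]$ of degree $d$ whose discriminant is divisible exactly once by some prime of residue characteristic greater than $d$.
\item The Main Theorem applies to $100\%$ of the monic polynomials of degree $d$ in $\OO_K[t]$, ordered by the largest absolute value of the coordinates of their coefficients in a fixed integral basis.
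\end{enumerate}
\end{cor}

For instance, the conjecture holds for Newton's own example $t^3 - 2t - 5$, which has discriminant $-643$. A twin place remains one after extending $K$, so it holds for this polynomial over every number field.

Since the work of Odoni \cite{Odoni}, such density questions have been approached by counting the Galois automorphisms that fix a point of $N^{-n}(\beta)$. For transcendental $\beta$ there are now very general results \cite{FAR, Radi}. We need specific algebraic points $\beta$, and for these the first difficulty is to bound the number of Galois orbits.

\begin{thm}
\label{Thm: Stability}
Let $f$ be as in the Main Theorem, and let $\beta \in \PP^1(K)$ be a point that is not periodic for $N$. Then the number of $\Gal(\alg K/K)$-orbits on $N^{-n}(\beta)$ is bounded independently of $n$.
\end{thm}

This property is called \textbf{eventual stability}. Jones and Levy \cite{JL} conjectured it for all rational maps of degree at least $2$ over number fields, and they proved it for maps with a place of good, purely inseparable reduction. Tucker and Zhu \cite{TZ} observed that it can fail for power maps at roots of unity.

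Our proof uses a place of bad reduction. Consider a backward orbit $y_0 = \beta, y_1, y_2, \ldots$ and a random Galois conjugate $(Y_n)$ of it. The local field $K_v(Y_n)$ can grow only at the steps where the global field $K(y_n)$ grows. Comparing this restriction with equidistribution at the twin place, we find that the global degree must grow quickly over some short stretch. After such a stretch, we can prescribe the $v$-adic position of a conjugate of $y_n$ while keeping its local field small. Near the twin roots, $N$ reduces to the squaring map, and this supplies local Galois automorphisms that make the next step irreducible. The fast growth therefore continues forever.

Section~\ref{Sec: Monodromy} treats the geometric Galois groups of the iterates of $N$, and Section~\ref{Sec: Local} the dynamics at a twin place. The equidistribution estimates are in Section~\ref{Sec: Equi}, and the argument just sketched is in Section~\ref{Sec: Growth}. We deduce the results stated above in Section~\ref{Sec: Proofs}. The last section describes the cases of the conjecture that we leave open.


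\section{Monodromy of the Newton Map}
\label{Sec: Monodromy}

From now on $f$ is as in the Main Theorem. The map $N$ has degree $d$, and each root of $f$ is a critical fixed point \cite[\S2]{FV}. We use the Berkovich projective line $\Berk$ over $\CC_v$, where $v$ is a twin place of residue characteristic $p$; see \cite{BR} for background.

\begin{prop}
\label{Prop: Indecomposable}
The map $N$ is not a composition of two rational functions over $\alg K$ of degree at least $2$.
\end{prop}

\begin{proof}
Let $H \subset \Berk$ be the tree whose points are the closed disks in $\CC_v$ containing at least two roots of $f$. Let $x \in H$ be of type II, and suppose that its disk contains $k$ roots, lying in $e_x$ residue disks. In an affine coordinate that makes this the unit disk, a multiple of $f$ reduces to a polynomial $\bar f$ of degree $k$ with $e_x$ distinct roots. As $2 \leq k < p$, the map $N$ reduces to the Newton map of $\bar f$, which has degree $e_x$. So $N$ fixes $x$ with local degree $e_x$, and by continuity it fixes $H$ pointwise. The directions along $H$ at $x$ correspond to $\infty$ and to the roots of $\bar f$ of multiplicity $k' \geq 2$. The reduction is unramified there, its multipliers being $k/(k-1)$ and $(k'-1)/k'$. Counting roots gives $\sum_x (e_x - 1) = d-1$.

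Suppose that $N = A \circ B$, with degrees $a, b \geq 2$. Then $B$ maps $H$ homeomorphically onto $B(H)$. Let $b_x$ and $a_x$ be the local degrees of $B$ at $x$ and of $A$ at $B(x)$, so that $a_xb_x = e_x$. The reduction of $B$ at $x$ is separable, and its $2b_x - 2$ critical points lie in directions that miss $H$. These directions therefore contain at least $2b_x - 2$ critical points of $B$, counted with multiplicity. Directions that miss $H$ at distinct points of $H$ are disjoint, so $\sum (b_x - 1) \leq b-1$. The same argument on $B(H)$ gives $\sum (a_x - 1) \leq a - 1$. Hence
\[
ab - 1 = \sum_x \big(a_x(b_x - 1) + (a_x - 1)\big) \leq a(b-1) + (a-1) = ab-1.
\]
Thus $a_x = a$ whenever $b_x > 1$, and symmetrically $b_x = b$ whenever $a_x > 1$. Every $e_x$ is then $1$ or $d$. But $e_x = 2$ for the smallest disk containing the twin roots.
\end{proof}

After one copy of each root is removed, the ramification divisor of $N$ has degree $d-2$. The forward orbit of each remaining point meets at most one root. So we may fix a root $\alpha$ at which $N$ has local degree exactly $2$, and which lies in the orbit of no other critical point.

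Let $\xi$ be transcendental over $\alg K$ and let $b \geq 1$. The sets $N^{-i}(\xi)$ with $0 \leq i \leq b$ are the levels of a $d$-ary tree. Let $G = G^{(b)}$ be the Galois group of this tree over $\alg K(\xi)$, let $I$ be the subgroup generated by the inertia groups above $\xi = \alpha$, and put
\[
E = E^{(b)} = [I,[I,I]].
\]
Both $I$ and $E$ are normal in $G$. Each vertex $a$ is itself transcendental, so the subtree above $a$ has its own groups $G_a$, $I_a$, $E_a$. We let them act on the whole tree by fixing all other vertices. The commutator arguments in the next proof are standard in the theory of branch groups \cite{Grigorchuk}.

\begin{prop}
\label{Prop: Group}
The following statements hold.
\begin{enumerate}
\item On level one, $G$ acts as $S_d$ and $E$ acts as $A_d$.
\item We have $E_a \subset E$ for every vertex $a$.
\item\label{Group: Normal} A normal subgroup of $G$ that acts nontrivially on level one contains $E_a$ for every vertex $a$ of level one.
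\item If $b \geq 2$, the stabilizer in $E$ of a vertex of level one acts on its children as $S_d$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\gamma$ generate an inertia group above $\alpha$. By the choice of $\alpha$, it exchanges two vertices $a, a'$ of level one and fixes the subtrees above the others pointwise. The action of $G$ on level one is primitive, by Proposition~\ref{Prop: Indecomposable} and L\"uroth's theorem. Since it contains a transposition, it is $S_d$. Hence every pair $\{a,a'\}$ occurs for some $\gamma$, and (1) follows.

The element $\gamma^2$ fixes level one and is supported above $a$ and $a'$. Its restriction to the subtree above $a$ generates an inertia group of $G_a$ above $a = \alpha$. Every such inertia group arises in this way, as one sees by extending places. We can replace $a'$ by a third vertex $a''$, without changing the action above $a$, by conjugating with an inertia generator that exchanges $a'$ and $a''$. Taking products, we obtain:
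\begin{itemize}
\item[$(*)$] For $g \in I_a$ and any $a' \neq a$ of level one, some element of $I$ fixes level one, is supported above $a$ and $a'$, and acts as $g$ above $a$.
\end{itemize}
Lift $g, h \in I_a$ using two different vertices $a'$. The commutator of the lifts is $[g,h]$, so $[I_a,I_a] \subset [I,I]$. One more application of $(*)$ gives $E_a \subset E$, and (2) follows by induction on the level.

Let $G'$ be a subgroup as in (3). It is transitive on level one, so some $c \in G'$ moves $a$. Let $g \in I_a$ and $h \in [I_a,I_a]$, and choose a lift $\tilde g$ as in $(*)$ with $a' \neq c(a)$. Then $\tilde g$ commutes with $chc^{-1}$, which is congruent to $h$ modulo $G'$. Hence $[g,h] = [\tilde g,h] \in G'$.

For (4), choose $c \in E$ acting on level one as the cycle $a \mapsto a' \mapsto a''$. Then $\gamma^2 \cdot c\gamma^{-2}c^{-1}$ lies in $E$, fixes $a$, and acts on its children as a transposition. The subgroup $E_a$ acts on them as $A_d$.
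\end{proof}

Let $q_b$ be the largest proportion of elements fixing a vertex of level $b$ in any coset $gE^{(b)}$, where $g$ is an arbitrary automorphism of the tree. The following is a variant of Odoni's recursion for wreath products \cite{Odoni}.

\begin{cor}
\label{Cor: Extinction}
We have $q_b \to 0$ as $b \to \infty$.
\end{cor}

\begin{proof}
Let $b \geq 3$, and let $F$ be the number of vertices of level two fixed by a random element of $gE$. The group $E$ is transitive on level two, so $F$ has mean $1$. By parts (1) and (4) of the proposition, some element of $gE$ has $F \geq d$. Hence $F \geq 2$ with probability at least $c = (d!)^{-d-1}$. Multiplying by independent random elements of the groups $E_a$, for $a$ of level two, preserves the uniform distribution on $gE$. With $q = q_{b-2}$, the probability of fixing a vertex of level $b$ is therefore at most the mean of $1 - (1-q)^F$. This quantity is at most $Fq$, and at most $Fq - q^2$ when $F \geq 2$. So $q_b \leq q_{b-2} - cq_{b-2}^2$.
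\end{proof}


\section{Dynamics at a Twin Place}
\label{Sec: Local}

In Sections~\ref{Sec: Local}--\ref{Sec: Growth} we fix the following data:

\begin{center}
\begin{tabular}{l l}
$v$ & a twin place, of residue characteristic $p > d$, with $|p| = 1/p$; \\
$\beta$ & a point of $\PP^1(K)$ that is not periodic; \\
$b$ & a positive integer; \\
$\varpi \colon X \to \PP^1$ & the geometric Galois closure of $N^b$, with group $G = G^{(b)}$ of order $m$.
\end{tabular}
\end{center}

We enlarge $K$ so that it contains the roots of $f$, and so that $X$, the action of $G$, and the functions on $X$ given by the vertices of the tree are defined over $K$. Positive constants $c$, $C$ and implied constants depend only on $f$, $K$ and these data, and they may change from line to line. We write $\eta(s)$ for any function of the form $C\exp(-s^c)$.

Choose the affine coordinate $t$ so that the twin roots are $\pm 1$. A multiple of $f$ then reduces to $t^2 - 1$, and $N$ reduces to $(t^2+1)/2t$. Let $\phi$ denote the map $N$ in the coordinate $z = (t-1)/(t+1)$, which we use until the end of Section~\ref{Sec: Growth}. It has a homogeneous lift $\Phi$ over $K$ with
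\begin{equation}
\label{Eq: Reduction}
\Phi(Z_0,Z_1) \equiv (Z_0 - Z_1)^{d-2}\,(Z_0^2, Z_1^2) \pmod v.
\end{equation}

Distances and balls in $\PP^1(\CC_v)$ refer to the chordal metric, for which $\phi$ is Lipschitz. We use the same letter for a disk and for the corresponding subset of $\Berk$. Let $\zeta$ be the Gauss point. We need two standard facts.
\begin{itemize}
\item[(A)] The equilibrium measure $\mu$ of $\phi$ is an invariant, mixing probability measure on $\Berk$ with $\phi^*\mu = d\mu$. It is the weak limit of $d^{-k}(\phi^{k})^*\delta_\zeta$, and $(\phi^{k})^*\delta_\zeta - d^k\mu$ has a continuous potential bounded independently of $k$. A ball of radius $\rho$ has measure at most $C\rho^c$. See \cite[Thm.~A and \S3]{FRL10} and \cite[Ch.~10]{BR}.
\item[(B)] A finite Galois cover of degree prime to $p$ splits, over any open disk containing no branch point, into \textbf{sheets} that map isomorphically onto the disk \cite[\S6.3]{Berkovich}. As $p > d$, this applies to $\varpi$, and hence $\phi$ splits over any open disk containing no critical value.
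\end{itemize}

Choose $\omega_j \in \alg{\FF}_p^\times$ of order $2^j$ with $\omega_{j+1}^2 = \omega_j$, and let $B_j$ be the residue class of $\omega_j$. By \eqref{Eq: Reduction}, the map $\phi$ fixes $\zeta$ and sends $B_{j+1}$ isomorphically onto $B_j$. Moreover, every point has at most two preimages outside $B_0$, counted with multiplicity. Therefore
\begin{equation}
\label{Eq: Mass}
\mu(B_j) = d^{-j}\mu(B_0) \geq d^{-j}/3.
\end{equation}

For $x, z \in \Berk$, let $u_x(z)$ be the hyperbolic length of $[\zeta,x] \cap [\zeta,z]$, and put $\tilde u_x = u_x - \int u_x \, d\mu$. The bound for balls in (A) gives $\|u_x\|_q \leq Cq$ in $L^q(\mu)$ for all $x$ and all $q \geq 1$. Up to sign, the Laplacian of $u_x$ is $\delta_x - \delta_\zeta$. The Laplacian commutes with $\phi_*$ and $\phi(\zeta) = \zeta$, so the operator $\LL = d^{-1}\phi_*$ satisfies $\LL \tilde u_x = d^{-1}\tilde u_{\phi(x)}$.

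Let $\phi^\#(z) = |\det D\Phi(Z)| \, \|Z\|^2/\|\Phi(Z)\|^2$ be the chordal derivative, where $\|\cdot\|$ is the maximum norm. Put $\lambda = \log \phi^\#$ and $\chi = \int \lambda \, d\mu$. Up to an additive constant, $\lambda = 2\sum_{\phi(x) = \zeta} u_x - \sum_{x \text{ critical}} u_x$, with multiplicities. Hence
\begin{equation}
\label{Eq: Transfer}
\|\LL^k(\lambda - \chi)\|_q \leq Cqd^{-k}, \qquad |\LL^k\lambda(\zeta) - \chi| \leq Cd^{-k}.
\end{equation}

The next proposition is a special case of results of Favre and Rivera-Letelier \cite{FRL25}. We give a direct proof, using Lyubich's count of inverse branches \cite{Lyubich}.

\begin{prop}
\label{Prop: Lyapunov}
The measure $\mu$ is carried by $\PP^1(\CC_v)$, and $\chi > 0$.
\end{prop}

\begin{proof}
Let $\psi(x)$ be the hyperbolic distance from $\zeta$ to $x$. This function is lower semicontinuous, and it is infinite exactly on $\PP^1(\CC_v)$.

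Call a component of $\phi^{-k}(B_j)$ univalent if it is a disk mapped isomorphically onto $B_j$. Let $\kappa_{k,j}$ be the number of critical values of $\phi$ in $\phi^{-k}(B_j)$. By (B), all but at most $\kappa_{k,j}$ of the univalent components have $d$ univalent preimages. So for every $k$ there are at least $(1 - \epsilon_j)d^k$ univalent components, where $\epsilon_j = \sum_{i \geq 0} d^{-i}\kappa_{i,j}$. The $B_j$ are disjoint, so $\sum_j \epsilon_j < \infty$ and $\epsilon_j \to 0$.

Choose an open disk $B' \subset B_0$ with $\mu(B') > 0$ whose boundary point is at distance $\delta > 0$ from $\zeta$. Let $B_j'$ be its copy in $B_j$. Suppose that the essential infimum $\ell$ of $\psi$ on $B'$ is finite. Then $A = \{x \in B' : \psi(x) < \ell + \delta\}$ has positive measure, and $\psi \geq \ell$ almost everywhere on $B_j'$.

A univalent component of $\phi^{-k}(B_j)$ has measure at most $d^{-k}$. Two open disks that meet are nested or cover $\Berk$, and $0 < \mu(B') < 1$. So for large $k$, a univalent component that meets $B'$ is contained in $B'$, and on it $\psi \geq \delta + \psi \circ \phi^k$. Up to a null set, $A \cap \phi^{-k}(B_j')$ therefore misses the univalent components, and its measure is at most $\epsilon_j\mu(B_j')$. Mixing gives $\mu(A) \leq \epsilon_j$ for all $j$, a contradiction. Thus $\psi = \infty$ almost everywhere on $B'$, and by ergodicity almost everywhere on $\Berk$.

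At a point of type II the reduction of $\phi$ is separable, since $p > d$. This says that $\psi = \psi \circ \phi + \lambda$ at such points. By \eqref{Eq: Transfer},
\[
\LL^k\psi(\zeta) = \sum_{i=1}^k \LL^i\lambda(\zeta) = k\chi + O(1).
\]
The left side is the integral of $\psi$ against $d^{-k}(\phi^k)^*\delta_\zeta$. It tends to infinity by (A) and semicontinuity, so $\chi > 0$.
\end{proof}

Put $\Lambda_k = \phi^{-k}(\{0,\infty\})$, a set of at most $2d^k$ points. Although $\PP^1(\CC_v)$ is not compact, most of the measure lies near these finite sets.

\begin{lem}
\label{Lem: Tail}
We have $\mu\{z : \dist(z,\Lambda_k) > e^{-k\chi/2}\} \leq \eta(k)$.
\end{lem}

\begin{proof}
We use Gordin's martingale decomposition \cite{Gordin}. Put $h = \sum_{i \geq 1}\LL^i(\lambda - \chi)$ and $D = \lambda - \chi + h - h\circ\phi$. By \eqref{Eq: Transfer}, both have $L^q$ norm at most $Cq$. Since $\LL D = 0$, the functions $D \circ \phi^i$ are reverse martingale differences. Burkholder's inequality \cite{Burkholder} gives $\|\sum_{i<k} D\circ\phi^i\|_q \leq q\sqrt k\,\|D\|_q$ for $q \geq 2$. Hence
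\[
\|\log (\phi^k)^\# - k\chi\|_q \leq Cq^2\sqrt k.
\]
By Markov's inequality, with $q$ a small multiple of $k^{1/4}$, we have $(\phi^k)^\# \geq e^{k\chi/2}$ outside a set of measure at most $\eta(k)$.

On the open ball of radius $\rho = \dist(z,\Lambda_k)$ about $z$, the function $\phi^k$ has no zero or pole. It therefore maps this ball into one residue class, and the Schwarz lemma gives $\rho\,(\phi^k)^\#(z) \leq 1$.
\end{proof}

Let $\mathcal Z$ be the preimage under $\phi$ of its set of critical values. The \textbf{cell} of a point $z \notin \mathcal Z$ is the open ball of radius $\dist(z,\mathcal Z)$ about $z$, and the cell of $z \in \mathcal Z$ is $\{z\}$. The cells partition $\PP^1(\CC_v)$ and are permuted by $\Gal(\alg{K_v}/K_v)$. For a finite extension $M$ of $K_v$, let $\Omega_M$ be the union of the cells that are moved by some element of $\Gal(\alg{K_v}/M)$, and put $\pi_M = \mu(\Omega_M)$.

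We say that a subset of $\PP^1(\CC_v)$ has \textbf{depth} $s > 0$ if it is a union of closed balls of radius $e^{-s}$. It then has every larger depth, and its preimage under $\phi^k$ has depth $s + Ck$.

\begin{lem}
\label{Lem: Cells}
Let $M$ be a finite extension of $K_v$. The following hold, with constants independent of $M$.
\begin{enumerate}
\item If $\phi(z) \in \PP^1(M)$, then $z \in \PP^1(M)$ if and only if $z \notin \Omega_M$.
\item We have $\pi_M > 0$. If $\Lambda_k \subset \PP^1(M)$, then $\pi_M \leq \eta(k)$.
\item For each $s > 0$, the set $\Omega_M$ lies between two sets of depth $s$ whose measures differ by at most $\eta(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
A cell containing a point of $\PP^1(M)$ is stable under $\Gal(\alg{K_v}/M)$. The image of a cell with more than one point omits the critical values, so it is an open disk, and $\phi$ is injective on the cell by (B). Thus an automorphism that fixes $\phi(z)$ and preserves the cell of $z$ fixes $z$. This proves (1).

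We have $B_j \subset \Omega_M$ once $\omega_j$ lies outside the residue field of $M$, so $\pi_M > 0$. If $\Lambda_k \subset \PP^1(M)$, then $\dist(z,\Lambda_k) \geq \dist(z,\mathcal Z)$ on $\Omega_M$. Now (2) follows from Lemma~\ref{Lem: Tail} and (A). For (3), remove from $\Omega_M$, or add to it, the closed balls of radius $e^{-s}$ about the points of $\mathcal Z$.
\end{proof}


\section{Equidistribution of Preimages}
\label{Sec: Equi}

Let $\sigma$ be a random element of $\Gal(\alg K/K)$ for the Haar measure. The symbols $\Pr$ and $\EE$ denote probability and expectation with respect to $\sigma$.

Favre and Rivera-Letelier \cite{FRL06} proved quantitative equidistribution for Galois orbits of small points in $\PP^1$. We need a version that applies on $X$, and to sets that are not Galois stable. The proof uses a determinant, with a basis built from the iterates of $\Phi$ as in the work of Baker \cite{Baker}. In the next lemma, $\varpi$ may also be taken to be the identity map of $\PP^1$, with $m = 1$.

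\begin{lem}
\label{Lem: Determinant}
Let $P_1, \ldots, P_R \in X(\alg K)$ be distinct points above $\phi^{-n}(\beta)$, for some $n$. Let $\theta$ be a M\"obius transformation over $\CC_v$, let $\delta \in (0,1]$ be rational, and put $W = \{|\theta| < 1\}$ and $W' = \{|\theta| \leq p^{-2\delta}\}$. Suppose that $W$ contains no branch point of $\varpi$, and let $U'$ be the part over $W'$ of a sheet over $W$. Then
\[
\EE\left(\frac{\#\{i : \sigma P_i \in U'\}}{R} - \frac{\mu(W)}{m}\right)_+ \leq C\delta^{-1}R^{-1/3},
\]
where $x_+ = \max(x,0)$.
\end{lem}

\begin{proof}
We may assume that $R$ is large. By averaging over subsets of comparable size and using convexity, we may also assume that $R = md^k + 1$. Then $k < n$. For a section $s$ of $\varpi^*\OO(d^k)$ and a point $P$ of $X$, write $s(P)$ for the value of $s$ with respect to homogeneous coordinates $Z$ of $\varpi(P)$. At each place $w$ of $K$, put
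\[
\|s(P)\|_w = |s(P)|_w \,/\, \|\Phi^k(Z)\|_w.
\]
This does not depend on $Z$. Below, $c_w$ denotes constants that vanish for all but finitely many $w$.

\emph{A space of sections.} Choose a generator of $K(X)$ over $K(z)$ that is integral over $K[z]$. Multiplying it by $Z_1^l$, for a suitable $l$, gives a section $\Theta$ of $\varpi^*\OO(l)$ with $\log|\Theta|_w \leq l\log\|Z\|_w + c_w$. Let $V$ be the span of the sections $\Theta^iF$, where $0 \leq i < m$ and $F$ is a binary form of degree $d^k - il$. Its dimension $\kappa$ is at least $R - C$.

Every form of degree at least $2d-1$ lies in the ideal generated by the two components of $\Phi$. By induction, the forms of a given degree at most $d^k$ are spanned by products $\prod_{i=0}^k F_i \circ \Phi^i$ of that degree, where the $F_i$ are monomials of degree at most $2d-2$. The usual telescoping estimate gives
\[
\big|\log\|\Phi^i(Z)\|_w - d^{i-k}\log\|\Phi^k(Z)\|_w\big| \leq c_w \qquad (0 \leq i \leq k).
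\]
Hence $V$ has a basis $s_1, \ldots, s_\kappa$ over $K$ such that $\log\|s_a\|_w \leq c_wk$ everywhere on $X$.

\emph{A lower bound.} A nonzero section has at most $md^k = R-1$ zeros. After renumbering the points, we may therefore assume that $\Delta = \det(s_a(P_i))_{a,i \leq \kappa}$ is nonzero. Let $\|\sigma\Delta\|_w$ be the absolute value of $\det(s_a(\sigma P_i))$, with each row normalized as above. By the product formula,
\[
\sum_w \frac{[K_w:\QQ_w]}{[K:\QQ]}\,\EE\log\|\sigma\Delta\|_w = -\sum_{i \leq \kappa} h\big(\phi^k(\varpi P_i)\big) \geq -CR,
\]
because the Weil height $h$ is bounded on the backward orbit of $\beta$. At each place we have $\log\|\sigma\Delta\|_w \leq c_wRk$, since $\log \kappa! \leq CRk$. It follows that
\begin{equation}
\label{Eq: Lower}
\EE\log\|\sigma\Delta\|_v \geq -CRk.
\end{equation}

\emph{An upper bound.} Let $W_1 = \{|\theta| \leq p^{-\delta}\}$, and let $x$ and $x_1$ be the boundary points of $W$ and $W_1$. Let $Q$ be a component of $\Phi^k$ with $\|Q\|_v = 1$ at $x_1$. Note that $\|Q\|_v \leq 1$ everywhere. Let $r$ be the number of zeros of $Q$ in $W_1$. As one moves from $x_1$ to $x$, the slope of $\log\|Q\|_v$ is the number of zeros of $Q$ in the disk left behind, minus the mass of that disk for $(\phi^k)^*\delta_\zeta$. By (A), replacing this measure with $d^k\mu$ changes the integral of the slope by $O(1)$. Hence $0 \geq (r - d^k\mu(W))\,\delta\log p - C$, and so
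\begin{equation}
\label{Eq: Zeros}
r \leq R\mu(W)/m + C/\delta.
\end{equation}

Let $j = \lceil\sqrt R\rceil$. Consider the sections $s \in V \otimes \CC_v$ for which $s/(Q\theta^j)$ is holomorphic on the part of our sheet over $W_1$. They form a subspace of codimension at most $r + j$. We can change the basis $(s_a)$ by a matrix invertible over the valuation ring of $\CC_v$ so that all but at most $r+j$ of its members lie in this subspace. This preserves $\|\sigma\Delta\|_v$ and the bound $\|s_a\|_v \leq e^{Ck}$. For a member $s$ of the basis that lies in the subspace, the maximum principle over $W_1$ gives
\[
\|s\|_v \leq |s/Q|_v \leq e^{Ck}p^{-\delta j} \quad \text{on } U'.
\]
Let $S = \#\{i \leq R : \sigma P_i \in U'\}$. Each term in the expansion of the determinant has at least $S - r - j - C$ factors satisfying this last bound. Thus
\[
\log\|\sigma\Delta\|_v \leq CRk - \delta j(S - r - j - C)_+\log p.
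\]
By \eqref{Eq: Lower}, we get $\EE(S - r)_+ \leq C\delta^{-1}\sqrt R\log R$. Together with \eqref{Eq: Zeros}, this proves the lemma.
\end{proof}

\begin{prop}
\label{Prop: Equi}
There is a constant $c_0 > 0$ for which the following hold.
\begin{enumerate}
\item If $\mathcal Y \subset \phi^{-n}(\beta)$ has $R \geq 2$ elements and $A$ has depth $c_0\log R$, then
\[
\EE\left|\frac{\#(\sigma\mathcal Y \cap A)}{R} - \mu(A)\right| \leq \eta(\log R).
\]
\item Let $y \in \phi^{-n}(\beta)$ have degree $R$ over $K$, and let $P \in X(\alg K)$ lie above $y$. If $B_j$ contains no branch point of $\varpi$ and $U$ is a sheet over $B_j$, then
\[
\Pr(\sigma P \in U) \geq \mu(B_j)/m - \eta(\log R).
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $R$ is large. Put $s = c_0\log R$ and $k = \lceil 2(s + 2\log p)/\chi\rceil$, with $c_0$ so small that $\#\Lambda_k \leq CR^{1/20}$. Let $\delta$ be a rational number between $R^{-1/6}$ and $2R^{-1/6}$. By the pigeonhole principle, there is a radius $\rho \in p^{\QQ}$ between $p^{-2}e^{-s}$ and $p^{-1}e^{-s}$ for which the annuli
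\[
A_a = \{z : \rho p^{-2\delta} < \dist(z,a) < \rho p^{2\delta}\} \qquad (a \in \Lambda_k)
\]
satisfy $\sum_a \mu(A_a) \leq C\delta\,\#\Lambda_k$. Let $\mathcal B$ be the set of closed balls of radius $\rho$ centered on $\Lambda_k$. These balls are disjoint, and by Lemma~\ref{Lem: Tail} their union has measure at least $1 - \eta(\log R)$.

Let $\nu$ be the uniform probability measure on $\sigma\mathcal Y$, and let $B \in \mathcal B$ have center $a$. Apply Lemma~\ref{Lem: Determinant} on $\PP^1$, first with $W' = B$ and then with $W' = \{\dist(\cdot,a) \geq \rho\}$. This gives $\EE|\nu(B) - \mu(B)| \leq 2\mu(A_a) + CR^{-1/6}$. Summing,
\begin{equation}
\label{Eq: Balls}
\sum_{B \in \mathcal B}\EE|\nu(B) - \mu(B)| \leq CR^{-1/10}.
\end{equation}
In particular, the expected mass of $\nu$ outside these balls is at most $\eta(\log R)$. Each $B \in \mathcal B$ is contained in $A$ or disjoint from it, so (1) follows.

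For (2), let $\mathcal Y$ be the Galois orbit of $y$, and let $\nu_X$ be the uniform probability measure on the Galois orbit of $P$. The latter orbit has at least $R$ points, and $\varpi_*\nu_X = \nu$. Let $B \in \mathcal B$ be contained in $B_j$. By Lemma~\ref{Lem: Determinant}, the part over $B$ of each sheet has $\nu_X$-mass at most $\mu(B)/m + \mu(A_a) + CR^{-1/6}$. Subtract this bound, for the $m-1$ sheets other than $U$, from $\nu(B)$. Summing over $B$ and using \eqref{Eq: Balls} gives (2).
\end{proof}

A \textbf{branch} is a sequence $(y_n)_{n \geq 0}$ with $y_0 = \beta$ and $\phi(y_{n+1}) = y_n$. Given a branch, put
\[
Y_n = \sigma y_n, \qquad T_n = \log\,[K(y_n):K].
\]
Then $0 \leq T_{n+1} - T_n \leq \log d$. The $y_n$ are distinct because $\beta$ is not periodic, and they have bounded height. So $T_n \to \infty$ by Northcott's theorem.

\begin{cor}
\label{Cor: Correlations}
Let each of $A$ and $A'$ be a residue class or a set $\Omega_M$. For $i \leq n$ and $k \geq 1$, uniformly in $A$, $A'$ and the branch, we have
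\begin{align}
\Pr(Y_n \in A) &= \mu(A) + O(\eta(T_n)), \label{Eq: One}\\
\Pr(Y_n \in A,\ Y_i \in A') &= \mu(A)\Pr(Y_i \in A') + O(\eta(T_n - T_i)), \label{Eq: Far}\\
\Pr(Y_n \in A,\ Y_i \in A') &= \mu(A \cap \phi^{-(n-i)}A') + O(\eta(T_n)) \quad\text{if } n-i \leq 2\sqrt{T_n}, \label{Eq: Near}\\
\mu(A \cap \phi^{-k}A') &= \mu(A)\mu(A') + O(\eta(k)). \label{Eq: Mixing}
\end{align}
\end{cor}

\begin{proof}
By Lemma~\ref{Lem: Cells}(3) and the invariance of $\mu$, we may replace $A$ and $A'$ by sets of the depths specified below. Each formula then comes from Proposition~\ref{Prop: Equi}(1).

For \eqref{Eq: One} and \eqref{Eq: Near}, use depth $c_0T_n/2$ and let $\mathcal Y$ be the Galois orbit of $y_n$. The set $A \cap \phi^{-(n-i)}A'$ has depth $c_0T_n$ once $T_n$ is large.

For \eqref{Eq: Far}, leave $A'$ unchanged and use depth $c_0(T_n - T_i)$ for $A$. Let $\mathcal Y$ be the set of conjugates of $y_n$ over $K(y_i)$. The left side is the expectation of $\mathbf 1_{A'}(Y_i)\,\#(\sigma\mathcal Y \cap A)/\#\mathcal Y$.

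For \eqref{Eq: Mixing}, use depth $c_0k$ and take $\mathcal Y = \phi^{-k}(y_n)$, which has $d^k$ elements for large $n$. Then
\[
d^{-k}\sum_{y \in \mathcal Y}\Pr(\sigma y \in A \cap \phi^{-k}A') = \mu(A)\Pr(Y_n \in A') + O(\eta(k)).
\]
Now let $n \to \infty$, and apply the proposition to the Galois orbits of $y_n$ and of each $y \in \mathcal Y$.
\end{proof}


\section{The Growth of Degrees Along a Branch}
\label{Sec: Growth}

Call $i \geq 1$ a \textbf{jump} of the branch $(y_n)$ if $K(y_i) \neq K(y_{i-1})$. There are at most $T_n/\log 2 \leq 2T_n$ jumps $i \leq n$. Put $\epsilon = 1/(10m)$.

\begin{lem}
\label{Lem: Jumps}
There is a finite Galois extension $M_0$ of $K_v$ with the following properties, for every finite extension $M$ of $M_0$, every branch, and every $n$.
\begin{enumerate}
\item If $Y_n \notin \PP^1(M)$, then $Y_i \in \Omega_M$ for some jump $i \leq n$.
\item The sum of $\Pr(Y_i \in \Omega_M)$ over the jumps $i \leq n$ is at most $\epsilon + 2\pi_MT_n$.
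\end{enumerate}
\end{lem}

\begin{proof}
Let $i$ be the first index with $Y_i \notin \PP^1(M)$. Then $K(Y_i) \neq K(Y_{i-1})$, so $i$ is a jump. Lemma~\ref{Lem: Cells}(1) gives $Y_i \in \Omega_M$.

At the $k$th jump we have $T_i \geq k\log 2$, so $\Pr(Y_i \in \Omega_M) \leq \pi_M + \eta(k)$ by \eqref{Eq: One}. Choose $k_0$ so that these error terms have sum less than $\epsilon$ over $k > k_0$. Let $M_0$ be the compositum of the finitely many extensions of $K_v$ of degree at most $d^{k_0}$. At the first $k_0$ jumps we have $Y_i \in \PP^1(M_0)$, so they contribute nothing.
\end{proof}

Put $\ell_n = \lfloor\sqrt{T_n}\rfloor$. We say that $y_n$ is \textbf{fast} if $\ell_n \leq n$ and
\[
T_n - T_{n - \ell_n} \geq \ell_n^{1/10}.
\]
This depends only on the point $y_n$. The condition $\ell_n \leq n$ is automatic when $T_n$ is large, since $T_n \leq n\log d$.

\begin{prop}
\label{Prop: Fast Exists}
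Every branch contains infinitely many fast points.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{Lem: Cells}(2), we can choose $M \supset M_0$ so that $\pi = \pi_M$ is positive and as small as we like. Put $T = 1/(20\pi)$. For $1 \leq a \leq T^{9/10}/2$, let $n_a$ be the first index with $T_{n_a} \geq T + 2(a-1)T^{1/10}$. When $T$ is large, we have $T \leq T_{n_a} \leq 2T$, and no $y_{n_a}$ is fast. Put $g = \lfloor T^{1/4}\rfloor$, and let $J$ be the union of the sets
\[
J_a = \{n_a - kg : 0 \leq k < g\}.
\]
Since $g^2 \leq \ell_{n_a}$ and $y_{n_a}$ is not fast, $T_i$ varies by at most $(2T)^{1/20}$ on $J_a$. In particular the $J_a$ are disjoint, and $\#J \asymp T^{23/20}$.

Let $i < i'$ belong to $J$. If they lie in different sets $J_a$, then $T_{i'} - T_i \geq T^{1/10}$, and we apply \eqref{Eq: Far} and \eqref{Eq: One}. Otherwise $g \leq i' - i \leq 2\sqrt{T_{i'}}$, and we apply \eqref{Eq: Near} and \eqref{Eq: Mixing}. In both cases,
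\[
\Pr(Y_i \in \Omega_M,\ Y_{i'} \in \Omega_M) = \pi^2 + O(\eta(T)).
\]
Let $S$ be the number of $i \in J$ with $Y_i \in \Omega_M$. As $T \to \infty$, its mean is $\pi\,\#J + o(1) \asymp T^{3/20}$, and its variance is at most its mean plus $o(1)$. Chebyshev's inequality gives $\Pr(S = 0) \to 0$.

On the other hand, let $n = \max J$. By Lemma~\ref{Lem: Jumps}, we have $Y_n \in \PP^1(M)$ with probability at least $1 - \epsilon - 4\pi T > 1/2$. When this happens, every $Y_i$ with $i \leq n$ lies in $\PP^1(M)$, and so $S = 0$. This is a contradiction.
\end{proof}

Suppose that $y \in \PP^1(\alg K)$ is not a branch point of $\varpi$, and choose $P \in X(\alg K)$ above it. Evaluation at $P$ identifies the tree of Section~\ref{Sec: Monodromy} with the tree of height $b$ above $y$. The group induced on that tree by $\Gal(\alg K/K(y))$ is then
\[
D_P = \{g \in G : gP \text{ is Galois conjugate to } P \text{ over } K\}.
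\]
Since the action of $G$ is defined over $K$, we have $D_{\sigma P} = D_P$.

\begin{prop}
\label{Prop: Fast Large}
There is a constant $T_*$ with the following property. If $y_n$ is fast, $T_n \geq T_*$, and $P$ lies above $y_n$, then $D_P$ contains a normal subgroup of $G$ that acts nontrivially on level one.
\end{prop}

\begin{proof}
Write $T = T_n$ and assume that $T$ is large. In particular, $y_n$ is not a branch point.

\emph{Choice of a local automorphism.} Let $k = \lceil(\log T)^{C}\rceil$ and $M = M_0(\Lambda_k)$. By Lemma~\ref{Lem: Cells}(2), we can fix the exponent $C$ so that $\pi_M \leq T^{-2}$. The set $\Lambda_k$ is the $k$th level of two trees with rational roots, in which each vertex has at most $d$ children. So the exponent of $\Gal(M/K_v)$ divides $[M_0:K_v](d!)^k$, and the residue degree of $M/K_v$ divides this number too. If $q$ is the order of the residue field of $M$, it follows that $2^j$ exactly divides $q^2 - 1$ for some $j = O(k)$. Squaring $q^2$ raises this exponent by one. We can therefore choose $j = O(k)$, so large that $B_j$ contains no branch point, together with an element $\tau \in \Gal(\alg{K_v}/M)$ inducing a power of Frobenius such that
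\begin{equation}
\label{Eq: Tau}
\tau(\omega_j) = \omega_j, \qquad \tau(\omega_{j+1}) = -\omega_{j+1}.
\end{equation}
Here $j$ is bounded by a power of $\log T$. Hence $j \leq \ell_n$, and \eqref{Eq: Mass} gives $T\eta(T) = o(\mu(B_j))$.

\emph{Conjugates in every sheet.} Let $i \leq n-j$ be a jump. If $i \geq n - \ell_n$, then \eqref{Eq: Near} and \eqref{Eq: Mass} give
\[
\Pr(Y_n \in B_j,\ Y_i \in \Omega_M) \leq d^{-j}\mu\big(B_0 \cap \phi^{-(n-j-i)}\Omega_M\big) + \eta(T) \leq 3\pi_M\mu(B_j) + \eta(T).
\]
If $i < n - \ell_n$, then $T_n - T_i \geq \ell_n^{1/10}$ because $y_n$ is fast, and \eqref{Eq: Far} gives
\[
\Pr(Y_n \in B_j,\ Y_i \in \Omega_M) \leq \mu(B_j)\Pr(Y_i \in \Omega_M) + \eta(T).
\]
Summing over the jumps and using Lemma~\ref{Lem: Jumps}, we obtain
\[
\Pr\big(Y_n \in B_j,\ Y_{n-j} \notin \PP^1(M)\big) \leq (\epsilon + 8\pi_MT)\mu(B_j) + 2T\eta(T) \leq \frac{\mu(B_j)}{5m}.
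\]
By Proposition~\ref{Prop: Equi}(2), each sheet $U$ over $B_j$ satisfies $\Pr(\sigma P \in U) \geq \mu(B_j)/2m$. So for each $U$ there is a $\sigma$ with
\begin{equation}
\label{Eq: Good Conjugate}
\sigma P \in U \quad\text{and}\quad Y_{n-j} \in \PP^1(M).
\end{equation}

\emph{Conclusion.} The group $G$ permutes the sheets over $B_j$ simply transitively. The automorphism $\tau$ also permutes them, and it commutes with $G$. Write $\tau U = g_UU$ with $g_U \in G$. Then $g_{hU} = hg_Uh^{-1}$, so the elements $g_U$ form a full conjugacy class.

Fix $U$ and take $\sigma$ as in \eqref{Eq: Good Conjugate}. The point $Y_n$ is the only point of $B_j$ that $\phi^j$ maps to $Y_{n-j}$, so $\tau$ fixes $Y_n$. Thus $\tau(\sigma P)$ and $g_U(\sigma P)$ lie on the same sheet over the same point, and they are equal. This shows that $g_U \in D_{\sigma P} = D_P$. By \eqref{Eq: Tau}, the automorphism $\tau$ moves the preimage of $Y_n$ that lies in $B_{j+1}$. So $g_U$ acts nontrivially on level one, and the $g_U$ generate the required subgroup.
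\end{proof}

\begin{thm}
\label{Thm: Specialization}
For all but finitely many $y \in \bigcup_n \phi^{-n}(\beta)$, the group induced by $\Gal(\alg K/K(y))$ on the tree of height $b$ above $y$ contains a normal subgroup of $G^{(b)}$ that is transitive on level one.
\end{thm}

\begin{proof}
Call $y_n$ good if it is fast and $T_n \geq T_*$. A nontrivial normal subgroup of $S_d$ is transitive, so good points have the stated property by Propositions~\ref{Prop: Fast Large} and~\ref{Prop: Group}(1). Increase $T_*$ so that $\ell_{n+1} \leq \ell_n + 1$ whenever $T_n \geq T_*$.

We claim that every preimage $y_{n+1}$ of a good point $y_n$ is good. Transitivity gives $T_{n+1} = T_n + \log d$. Write $\ell = \ell_n$. If $\ell_{n+1} = \ell$, then
\[
T_{n+1} - T_{n+1-\ell} \geq T_n - T_{n-\ell} \geq \ell^{1/10},
\]
since no increment exceeds $\log d$. If $\ell_{n+1} = \ell + 1$, then
\[
T_{n+1} - T_{n-\ell} \geq \ell^{1/10} + \log d \geq (\ell+1)^{1/10}.
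\]
This proves the claim. The points that are not good therefore form a subtree of the backward orbit. It contains no branch by Proposition~\ref{Prop: Fast Exists}, so it is finite by K\H{o}nig's lemma.
\end{proof}

The induced groups can only grow when the ground field is made smaller. Hence Theorem~\ref{Thm: Specialization} also holds over the original field $K$, before the enlargement made in Section~\ref{Sec: Local}, and for every $b$.


\section{Proofs of the Main Results}
\label{Sec: Proofs}

We return to the original field $K$ and the coordinate $t$, and $v$ again denotes an arbitrary place.

\begin{proof}[Proof of Theorem~\ref{Thm: Stability}]
Apply Theorem~\ref{Thm: Specialization} with $b = 1$. For large $n$, the preimages of each $y \in N^{-n}(\beta)$ are conjugate over $K(y)$. So $N^{-n}(\beta)$ and $N^{-(n+1)}(\beta)$ have the same number of Galois orbits.
\end{proof}

\begin{prop}
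\label{Prop: FPP}
Let $\beta \in \PP^1(\alg K)$ be a point that is not periodic for $N$. The Haar measure of the set of $\sigma \in \Gal(\alg K/K)$ that fix a point of $N^{-k}(\beta)$ tends to $0$ as $k \to \infty$.
\end{prop}

\begin{proof}
Such a $\sigma$ fixes $\beta$, so we may replace $K$ by $K(\beta)$. Let $r$ bound the number of Galois orbits in Theorem~\ref{Thm: Stability}, and fix $b \geq 1$. Apply Theorem~\ref{Thm: Specialization} with height $b+1$, and then Proposition~\ref{Prop: Group}\eqref{Group: Normal}. For large $n$ and every $y \in N^{-n}(\beta)$, we find that the group induced by $\Gal(\alg K/K(y))$ on the tree of height $b$ above $y$ contains $E^{(b)}$. It is therefore a union of cosets of $E^{(b)}$. Hence the probability that $\sigma$ fixes a point of $N^{-(n+b)}(\beta)$ is at most
\[
\sum_{y \in N^{-n}(\beta)}\frac{q_b}{[K(y):K]} \leq rq_b.
\]
The number $r$ does not depend on $b$, so Corollary~\ref{Cor: Extinction} finishes the proof.
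\end{proof}

\begin{proof}[Proof of the Main Theorem]
We discard the Archimedean places and the places of bad reduction for $N$, and we begin with part~\eqref{Main: Divisors}.

Suppose first that $\gamma$ is not periodic. Let $\Sigma$ be its Galois orbit, and fix $k \geq 1$. Only finitely many places satisfy $x_n \equiv \gamma$ for some $n < k$ with $x_n \neq \gamma$. Suppose that $x_n \equiv \gamma \pmod v$ with $n \geq k$. Then $x_{n-k}$ is congruent to a point $y \in N^{-k}(\Sigma)$. Apart from finitely many $v$, the points of $N^{-k}(\Sigma)$ are distinct modulo $v$. As $x_{n-k} \in K$, a Frobenius element at $v$ then fixes $y$. By the Chebotarev density theorem, the upper density of the places in question is at most the measure of the set of $\sigma$ fixing a point of $N^{-k}(\Sigma)$. This tends to zero by Proposition~\ref{Prop: FPP}.

Now suppose that $\gamma$ belongs to a cycle $\mathcal C$. Only finitely many places make $x_0$ congruent to a point of $\mathcal C$. At any other place where the sequence meets $\mathcal C$, the term before the first meeting is congruent to a point of $N^{-1}(\mathcal C) \smallsetminus \mathcal C$. These finitely many points are not periodic. They are preperiodic, so none of them equals any $x_n$. The previous case applies to each of them, and part~\eqref{Main: Divisors} is proved.

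At a place of good reduction, every fixed point of the reduction of $N^i$ is the reduction of a fixed point of $N^i$. So if $(x_n \bmod v)$ has eventual period at most $q$, then some $x_n$ is congruent to one of the finitely many points of $\PP^1(\alg K)$ of period at most $q$. Thus part~\eqref{Main: Period} follows from part~\eqref{Main: Divisors}. Finally, a sequence that converges in $\PP^1(K_v)$ is eventually constant modulo $v$, so part~\eqref{Main: Divergence} follows from the case $q = 1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: Main}]
Let $f \in \OO_K[t]$ be monic with no repeated root, and let $\pp$ be a prime of residue characteristic greater than $d$. If the reduction $\bar f$ has a root of multiplicity exactly $2$, then exactly two roots of $f$ lie in the corresponding residue class. So $\pp$ is a twin place.

The valuation of the discriminant is at least the corank of the reduced Sylvester matrix of $f$ and $f'$, which is $\deg\gcd(\bar f,\bar f')$. If the valuation is $1$, this degree is $1$, and $\bar f$ has a root of multiplicity exactly $2$. This proves (1).

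For (2), let $\pp$ have norm $q$. There are $q^{d-2}(q-1)$ pairs $(a,g)$ with $a \in \FF_q$ and $g \in \FF_q[t]$ monic of degree $d-2$ such that $g(a) \neq 0$. A polynomial arises as $(t-a)^2g$ from at most $d/2$ pairs. So a proportion at least $1/(dq)$ of the monic polynomials of degree $d$ over $\FF_q$ have a root of multiplicity exactly $2$. These conditions at finitely many primes are independent, and $\prod_\pp(1 - 1/(dq)) = 0$. Since the polynomials with a repeated root have density zero, (2) follows.
\end{proof}


\section{Remarks on the Remaining Cases}

We have not proved the conjecture of Faber and Voloch in full. The Main Theorem does not cover polynomials with a repeated root, for which the root $\alpha$ chosen in Section~\ref{Sec: Monodromy} need not exist. Nor does it cover polynomials without a twin place, such as $t^3 - 1$, whose roots are equidistant at every place. By Corollary~\ref{Cor: Main}, if a monic integer polynomial of degree $d \geq 3$ is not covered, then every prime $p > d$ that divides its discriminant divides it at least twice.

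A natural next case is a place of residue characteristic greater than $d$ at which the roots are not equidistant, but every smallest cluster has three or more roots. The squaring map is then replaced by a Newton map of higher degree over a finite field. The obstacle is the choice of $j$ in the proof of Proposition~\ref{Prop: Fast Large}. There we used that the fields $\FF_p(\omega_j)$ grow exponentially, so that a short chain of preimages already leaves the residue field of $M$. We do not know a comparable bound for the iterated preimages of a general Newton map over a finite field.


\end{document}
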